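\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Obstructions to Euler-Poincar\'e Supergravity\\ in Five and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supergravity theories in $D\geq5$ with a supersymmetric Minkowski vacuum and arbitrary massless scalars and forms are considered. It is proved that second order bosonic field equations exclude every dimensionally continued Euler-Poincar\'e form beyond the Einstein-Hilbert term. In particular, the torsion constrained Euler-Poincar\'e action cannot be made locally supersymmetric by changing the constraint or by adding fermionic interactions. The cubic Euler-Poincar\'e form is excluded as a leading correction even when higher order equations are allowed. For the minimal multiplet in $D=5$, supersymmetry and second order equations are shown to determine the bosonic action to all orders in the fields and their derivatives.
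\end{abstract}

\section{Introduction}

Above four dimensions the requirement of second order field equations does not single out Einstein's theory. By Lovelock's theorem [1] it allows any combination of the dimensionally continued Euler-Poincar\'e forms
\begin{equation}\label{Lk}
L_k=R^{A_1A_2}\wedge\dots\wedge R^{A_{2k-1}A_{2k}}\wedge\star e_{A_1\dots A_{2k}},\qquad 2k<D .
\end{equation}
Here $L_1$ is the Einstein-Hilbert form and $L_2$ the Gauss-Bonnet form. One may ask whether this freedom survives in supergravity.

The first test case is the minimal $D=5$ theory of Cremmer [2] and of Chamseddine and Nicolai [3]. Partial extensions by $L_2$ were given by Ro\v{c}ek, van Nieuwenhuizen and Zhang [4] and by Ferrara, Fr\'e and Porrati [5]. Atasoy, Dereli and \"Onder [6] fixed the torsion by Lagrange multipliers, solved for the multipliers, and proposed the resulting gravitino-curvature couplings as a route to local supersymmetry.

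Complete curvature squared invariants were later found by off-shell methods, beginning with Hanaki, Ohashi and Tachikawa [7]. The Gauss-Bonnet combination is due to Ozkan and Pang [8], and its gauged version is treated in [9],[10]. Liu and Saskowski [11] reduced the off-shell invariants of the minimal theory to a single four-derivative correction. These Gauss-Bonnet actions contain $A\wedge R^{AB}\wedge R_{AB}$, whose field equations are of third order. In $D=10$ the known invariants likewise accompany $L_2$ and $L_4$ by Lorentz Chern-Simons terms [12],[13],[14]. For $L_3$, a holographic test of Kulaxizi and Parnachev [15] found no obstruction to supersymmetry. These works concern particular multiplets, derivative orders or necessary conditions. They leave open whether some choice of matter, torsion and higher interactions gives an Euler-Poincar\'e supergravity with second order equations.

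Here we show that no choice does, under the hypotheses listed below (Theorem 1). This covers all $D\geq5$ and all $k\geq2$, and it answers the question of [6] in the negative. We then exhibit an obstruction for $L_3$ that does not depend on the order of the equations (Theorem 2). Finally we prove a supersymmetric counterpart of Lovelock's theorem in $D=5$: the bosonic action of [2],[3] has no supersymmetric second order deformation at all (Theorem 3).

Our tool is the Ward identity of Grisaru, Pendleton and van Nieuwenhuizen [16], with which Grisaru [17] excluded the curvature cubed invariant in $D=4$. We apply it to complex waves that share a constant spinor. These are linearized analogues of the special holonomy backgrounds on which higher derivative invariants are often tested, as in [18].

\subsection*{Notation and Conventions}

The fields are the metric $g=\eta+h$, a finite set $X$ of scalars and $q$-form potentials with $1\leq q\leq D-2$, the gravitini $\psi_A$, and spin $\frac12$ fields. Auxiliary fields are understood to be eliminated. By a \emph{supergravity} we mean an action with the following properties.

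i) It is a formal power series in $h$, $X$ and the fermions. Each homogeneous term is the integral of a polynomial in the fields and their derivatives and is invariant under the proper Poincar\'e group. There is no linear term, and the quadratic term is the sum of the standard massless kinetic terms.

ii) It is invariant under diffeomorphisms and under local deformations of the other gauge symmetries of the free theory, including local supersymmetry. The fields $X$ transform as tensors, up to possible Green-Schwarz terms.

iii) Constant supersymmetry parameters preserve the vacuum and act at linear order by the usual rules, recalled in Section 2.

No assumption is made on the nonlinear supersymmetry transformations. The \emph{bosonic action} is obtained by setting the fermions to zero, and its \emph{gravitational part} by setting $X=0$ as well.

Momenta and polarizations lie in $\C^D$ with its complex bilinear metric. We write $\hat a=a^A\Gamma_A$ and
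\[
G(x_1,\dots,x_r)=\det(x_i\cdot x_j)=|x_1\wedge\dots\wedge x_r|^2 .
\]
A homogeneous term of the action, evaluated on plane waves with momenta $p_0+\dots+p_n=0$, is a \emph{vertex} with $n+1$ legs. The waves need not be on shell. Graviton polarizations are written $a_i\otimes a_i$, since such tensors span the symmetric ones. Eliminating $p_j$ from a vertex gives the corresponding term in the field equation of leg $j$. Hence a vertex is of \emph{second order} precisely when, whichever momentum is eliminated, it has degree at most two in each remaining one.

The linearized curvature of a wave is proportional to $(a\wedge p)\otimes(a\wedge p)$. So for $k\geq2$ the lowest vertex of $L_k$ has $k+1$ legs and is a nonzero multiple of
\begin{equation}\label{gram}
G(a_1,p_1,\dots,a_k,p_k,a_0).
\end{equation}
This form of the vertex is familiar; see [19] for $k=3$.

\section{Linearized Supergravity}

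The complexified supersymmetry parameters $\eps$ form a sum $\cS$ of irreducible spinor modules. Up to normalization the linearized rules are
\begin{equation}\label{rules}
\delta h_{AB}=\bar\eps\,\Gamma_{(A}\psi_{B)},\qquad
\delta\psi_A=\partial_Bh_{CA}\Gamma^{BC}\eps+(\text{terms in }X).
\end{equation}
Scalars vary only into spin $\frac12$ fields, and spin $\frac12$ fields only into $X$. A \emph{state} is an on-shell plane wave modulo gauge transformations. On the states of null momentum $p$ the rules define odd operators $Q_\eps$ with
\begin{equation}\label{alg}
\{Q_\eps,Q_{\eps'}\}=\bar\eps\,\hat p\,\eps' .
\end{equation}
The right side is a nondegenerate form on $\cS/\ker\hat p$. By (\ref{rules}), a graviton state $a\otimes a$, with $a^2=a\cdot p=0$, is annihilated by $Q_\eps$ whenever
\begin{equation}\label{closed}
\hat a\,\hat p\,\eps=0 .
\end{equation}

We call nonzero null momenta $p_0,\dots,p_n$ with sum zero \emph{regular} if no sum of between $2$ and $n-1$ of them is null. At such momenta the tree amplitudes $M$ are finite and gauge invariant, and they obey [16]
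\begin{equation}\label{ward}
\sum_i\pm M(s_0,\dots,Q_\eps s_i,\dots,s_n)=0 .
\end{equation}

We recall why this holds for complex momenta, using the multi-wave solutions of [20]. Start from $\Phi=\sum t_is_ie^{ip_i\cdot x}$ with $t_i^2=0$, and solve the field equations $E(\Phi)=0$ recursively through order $n-1$ in the $t_i$. The coefficient of $\prod_{j\neq i}t_j$ in $E(\Phi)$, contracted with a state of momentum $p_i$, is the amplitude with that state on leg $i$. By supersymmetry $E\cdot\delta\Phi$ is a total derivative. Its coefficient of $t_0\cdots t_n$ carries no momentum and therefore vanishes. Since $\delta\Phi=0$ in the vacuum, this coefficient is the left side of (\ref{ward}).

Two consequences will be used. If $Q_\eps$ annihilates $s_1,\dots,s_n$, then
\begin{equation}\label{W1}
M(Q_\eps f,s_1,\dots,s_n)=0\qquad\text{for every state }f .
\end{equation}
Suppose that $Q_\eps$ also annihilates $s_0$ and that $\hat p_0\eps\neq0$. Choose $\eps'$ with $\bar\eps\hat p_0\eps'=1$. Then $s_0=Q_\eps Q_{\eps'}s_0$ by (\ref{alg}), and so
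\begin{equation}\label{W2}
M(s_0,s_1,\dots,s_n)=0 .
\end{equation}

\section{Euler-Poincar\'e Supergravity}

We first determine how a second order vertex can depend on its gravitons. In the next two lemmas $U$ is a second order vertex that is invariant under linearized diffeomorphisms, and $p_0$ is eliminated.

\begin{lemma}
Let leg $1$ be a graviton. Then $U$ is homogeneous of degree two in $p_1$ and is invariant under $SL(2)$ acting on the pair $(a_1,p_1)$. For $j\neq0,1$ it is unchanged when a vector $x\in\mathrm{span}(a_1,p_1)$ is added to $p_j$. If leg $j$ is a 1-form with polarization $a_j$, and $U$ is invariant under $a_j\to a_j+zp_j$, then $x$ may also be added to $a_j$.
\end{lemma}

\begin{proof}
The substitution $a_1\to a_1+zp_1$ is a gauge transformation. Thus the part of $U$ of degree $d$ in $p_1$ is annihilated by $p_1\cdot\partial/\partial a_1$. It is a highest weight vector of weight $d-2$ in a finite dimensional $sl(2)$-module. So it vanishes for $d<2$ and is invariant for $d=2$. Degrees $d>2$ are excluded by hypothesis.

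Write $U=U(p_1,p_j)$, with the other variables fixed. If $p_j$ is eliminated instead of $p_0$, the vertex becomes $U(p_1,P-p_1)$ with $P$ independent of $p_1$. By what was just shown, this too is homogeneous of degree two in $p_1$. Therefore
\[
z^2U(p_1,P-zp_1)=U(zp_1,P-zp_1)=z^2U(p_1,P-p_1),
\]
and multiples of $p_1$ may be added to $p_j$. Conjugating by $SL(2)$ extends this to all $x$. The commutator of $p_j\to p_j+x$ with $a_j\to a_j+p_j$ gives the last statement.
\end{proof}

\begin{lemma}
Let legs $1,\dots,k$ be gravitons, $k\geq2$, and let leg $0$ be the only other leg. Put $\Delta=G(a_1,p_1,\dots,a_k,p_k)$. When $\Delta\neq0$, let $W$ be the span of these vectors and $\mathrm{tr}_\perp$ the trace over $W^\perp$. For $2k<D$ there are constants $\alpha,\beta$ such that
\begin{equation}\label{U}
U=\begin{cases}\alpha\,\Delta\,\mathrm{tr}_\perp h_0&\text{if leg $0$ is a graviton $h_0$,}\\
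\beta\,\Delta\,\phi_0&\text{if leg $0$ is a scalar $\phi_0$,}\\
0&\text{if leg $0$ is a $q$-form, $0<q<D$.}\end{cases}
\end{equation}
For $2k\geq D$ the vertex vanishes if leg $0$ is a graviton.
\end{lemma}

\begin{proof}
The transformations of Lemma 1, taken for all $k$ gravitons, generate $SL(2k)$ acting on the $2k$ vectors. Since $U$ is quadratic in each vector, $GL(2k)$ multiplies it by the square of the determinant. Hence $U=0$ if $2k>D$. Otherwise, passing to an orthonormal basis of $W$ gives $U=\Delta\,\ell_W$, where $\ell_W$ is a linear function of the polarization of leg $0$.

By Lorentz invariance $\ell_W$ is invariant under $S(O(W)\times O(W^\perp))$. Let $2k<D$. The only forms of degree $0<q<D$ invariant under $SO(W)\times SO(W^\perp)$ are multiples of the two volume forms. A simultaneous reflection in $W$ and $W^\perp$ reverses both, which gives the third line of (\ref{U}).

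On symmetric tensors the invariants are $\mathrm{tr}_W$ and $\mathrm{tr}_\perp$. The first is excluded by invariance under $\delta h_0=p_0\otimes\xi+\xi\otimes p_0$ with $\xi\in W$. For $2k=D$ nothing is then left. The constants do not depend on $W$, because $SO(D,\C)$ acts transitively on nondegenerate subspaces of a given dimension.
\end{proof}

The first line of (\ref{U}) is the vertex (\ref{gram}). The third line is the essential one: a second order vertex cannot make gravitons alone a source for a form field. We now show that supersymmetry demands such a source.

\begin{theorem}
Consider a supergravity in $D\geq5$. Suppose that the part of its bosonic action which is at most linear in $X$ has second order field equations. Then its gravitational part is the Einstein-Hilbert action. In particular, no supergravity with second order bosonic field equations contains a term $L_k$ with $k\geq2$.
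\end{theorem}

\begin{proof}
\emph{Green-Schwarz terms.} Such a term adds to the diffeomorphism variation of a form $X$ an expression $\Lambda(\xi,g)$ descended from a Pontryagin form of degree $m\geq2$ in the curvature. Its lowest part contains the parameter $\xi$, $m-1$ gravitons and $2m-1$ derivatives, and is not closed. Take the least $m$ that occurs. Give $\xi$ momentum $p_1$ and the gravitons momenta $p_2,\dots,p_m$, and put $P=p_1+\dots+p_m$.

Let $E$ be the term of the $X$ equation with $m$ gravitons and $2m$ derivatives. The terms of the invariance condition that are linear in $X$ and have $2m+1$ derivatives give
\[
E(p_1\otimes\xi+\xi\otimes p_1,h_2,\dots,h_m)=c\,\iota_P(P\wedge\Lambda),\qquad c\neq0 .
\]
Hence $P\wedge E=cP^2\,P\wedge\Lambda$. The left side has degree at most $4$ in $p_1$ and at most $3$ in each other momentum. So $P\wedge\Lambda$ has total degree at most $m+1$. But it is nonzero of degree $2m>m+1$. Thus there are no Green-Schwarz terms, and diffeomorphisms preserve the degree in $X$.

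\emph{The amplitude.} Subtract the Einstein-Hilbert action from the part of the bosonic action that is at most linear in $X$, and call the result $I'$. Suppose that its gravitational part is nonzero. The lowest term of that part is invariant under linearized diffeomorphisms, so by Lemma 2 it has at most $(D+1)/2$ legs. Therefore the lowest term of $I'$ itself has $k+1$ legs with $k\geq2$ and $2k<D$. It too is invariant under linearized diffeomorphisms, and so is given by (\ref{U}). The constant $\alpha$ and the linear function $\beta$ on the scalars are not both zero.

Consider a tree diagram with $k$ external gravitons and a boson on leg $0$. If it has a vertex other than an Einstein vertex, choose one that is farthest from leg $0$. All lines entering it from the far side are gravitons, so it belongs to $I'$. It then has at least $k$ such lines and is the whole diagram. Consequently
\begin{equation}\label{amp}
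M=M_E(h_0)+\Delta\,\bigl[\alpha\,\mathrm{tr}_\perp h_0+\beta(\phi_0)\bigr].
\end{equation}
Here $h_0$ and $\phi_0$ are the graviton and scalar components of leg $0$. The Einstein amplitude $M_E$ is homogeneous of degree two in the momenta.

\emph{The waves.} Choose vectors $u_i,v_i$, $i=1,\dots,k$, with $u_i\cdot u_j=v_i\cdot v_j=0$ and $u_i\cdot v_j=\delta_{ij}$. Set
\begin{equation}\label{kin}
a_i=u_{i+1},\qquad p_i=v_i+\sum_jb_{ij}u_j,\qquad u_{k+1}=u_1 .
\end{equation}
The matrix $b$ is symmetric with zero diagonal, and is generic subject to $\sum_{i<j}b_{ij}=0$. Since $p_i\cdot p_j=2b_{ij}$, the momenta are null and regular. The waves are on shell, $W=\mathrm{span}(u_i,v_i)$ and $\Delta=(-1)^k$.

Because $2k<D$, every irreducible summand of $\cS$ contains a nonzero $\eps$ with $\hat u_i\eps=0$ for all $i$. It is the Clifford vacuum of $W$ times a spinor of $W^\perp$ of suitable chirality. By (\ref{closed}), $Q_\eps$ annihilates all $k$ gravitons, so (\ref{W1}) applies. Also $\hat u_1\hat p_0\eps=-2\eps$, so that $\hat p_0\eps\neq0$.

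\emph{Vanishing of $\alpha$.} Take a unit vector $\nu\in W^\perp$ and a vector $\mu\in W$ with $\mu\cdot p_0=0$ and $\mu^2=-1$. The vectors $c_\pm=\nu\pm\mu$ are null and orthogonal to $p_0$. For any $\kappa\in\cS$, therefore,
\[
\psi^\pm_A=(c_\pm)_A\,\hat c_\pm\hat p_0\kappa
\]
are gravitino states of momentum $p_0$. Put $f=\psi^++\psi^-$. By (\ref{rules}), $Q_\eps f$ has no scalar component, and its graviton component satisfies
\[
\mathrm{tr}_\perp h_0=\bar\eps\,\hat\nu(\hat c_++\hat c_-)\hat p_0\kappa=2\,\bar\eps\,\hat p_0\kappa .
\]
Choose $\kappa$ so that this is nonzero. Now multiply all momenta by $z$, keeping the polarizations $a_i$ and $f$ fixed. Equations (\ref{W1}) and (\ref{amp}) give
\[
z^2M_E(h_0)+z^{2k}(-1)^k\alpha\,\mathrm{tr}_\perp h_0=0\qquad\text{for all }z\neq0 .
\]
As $k\geq2$, it follows that $\alpha=0$.

\emph{Vanishing of $\beta$.} Extend $\beta$ by zero to all non-scalar states of momentum $p_0$. If $f$ has spin $\frac12$, then $Q_\eps f$ has no graviton component, and (\ref{W1}) gives $\beta(Q_\eps f)=0$. For the other states this equation is trivial.

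The parameters with $\beta\circ Q_\eps=0$ form a subspace of $\cS$ that is invariant under the rotations $\mathrm{Spin}(D-2)$ transverse to $p_0$. We have seen that it meets each irreducible summand $S$ outside $\ker\hat p_0$. Since $S/\ker\hat p_0$ is irreducible under these rotations, the subspace maps onto $\cS/\ker\hat p_0$. It thus contains $\eps,\eps'$ with $\bar\eps\hat p_0\eps'=1$. Then $\beta=\beta\circ\{Q_\eps,Q_{\eps'}\}=0$.

So $\alpha$ and $\beta$ both vanish, which is a contradiction.
\end{proof}

Theorem 1 places no restriction on terms that contain fermions or at least two fields $X$. We can therefore apply it to the constrained actions
\begin{equation}\label{con}
\int\Bigl(\sum_{k\geq1,\ 2k<D}c_kL_k(e,\Omega)+\lambda_A\wedge(T^A-\Theta^A)+L_{m}\Bigr).
\end{equation}
Here $\Omega$ is an independent Lorentz connection with torsion $T^A$. The prescribed torsion $\Theta^A$ is any covariant local expression in the coframe, $X$ and the fermions that vanishes when $X$ and the fermions do. The Lagrangian $L_m$ is at least quadratic in $X$ and the fermions, and may contain curvatures and derivatives of any order. The model of [6] is the case $D=5$ with $\Theta^A$ bilinear in the gravitini.

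\begin{corollary}
If (\ref{con}) defines a supergravity, then $c_k=0$ for all $k\geq2$.
\end{corollary}

\begin{proof}
The $\lambda$ equation gives $\Omega=\omega(e)+K$, where $\omega$ is the Levi-Civita connection and $K$ is linear in $\Theta$. The $\Omega$ equation determines $\lambda$ algebraically, as in [6]. So both are auxiliary, and eliminating them preserves the symmetries. The term of $L_k$ linear in $K$ is
\[
k\,DK^{A_1A_2}\wedge R^{A_3A_4}\wedge\dots\wedge\star e_{A_1\dots A_{2k}} .
\]
It is exact, because $DR^{AB}=De^A=0$ for $\omega$. The part of the bosonic action at most linear in $X$ is therefore $\int\sum c_kL_k(e,\omega)$, and Theorem 1 applies.
\end{proof}

For $L_2$ the obstruction is avoided by admitting higher order equations [7],[8],[12]. For $L_3$ as a leading correction even this does not help.

\begin{theorem}
Let $D\geq7$. Let $I_0$ be a two-derivative supergravity whose bosonic action is the Einstein-Hilbert action plus terms at least quadratic in $X$. There is no $I_1$ with gravitational part $\int L_3$ such that $I_0+\tau I_1$ is a supergravity modulo $\tau^2$.
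\end{theorem}

\begin{proof}
A four-graviton diagram of order $\tau$ has exactly one vertex from $I_1$. The branches attached to it contain only gravitons, since $I_0$ has no bosonic vertex linear in $X$. As $L_3$ has no vertex with fewer than four legs, the amplitude of order $\tau$ is a nonzero multiple of (\ref{gram}) with $k=3$. We show that this violates (\ref{W2}).

Let $Y,Y'$ be two-dimensional symplectic spaces with bases $r_1,r_2$ and $r_1',r_2'$. Write a nondegenerate subspace $\C^7\subset\C^D$ as $\mathrm{Sym}^2Y\oplus(Y\otimes Y')$. Its spinor module is $Y\otimes(Y\oplus Y')$. Up to normalization, the vectors act on the summand $Y\otimes Y$ as follows:
\[
\rho^2:\ x\otimes y\mapsto\langle\rho,x\rangle\,\rho\otimes y,\qquad
\rho\otimes\rho':\ x\otimes y\mapsto\langle\rho,y\rangle\,x\otimes\rho' .
\]
Take the $G_2$ invariant spinor $\eps=r_1\otimes r_2-r_2\otimes r_1$. For $p=\rho^2\neq0$ and $a=\rho\otimes\rho'$ we have $p^2=a^2=a\cdot p=0$. Moreover $\hat p\eps$ is a nonzero multiple of $\rho\otimes\rho$, and so $\hat a\hat p\eps=0$. Under $\mathrm{Spin}(7)$ the space $\cS$ is a sum of copies of this spinor module. Hence $\cS$ contains a parameter with the same two properties.

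Now put $p_i=\rho_i^2$ and $a_i=\rho_i\otimes\rho_i'$, where
\begin{gather*}
\rho_0=r_1,\quad\rho_1=r_2,\quad\rho_2=\tfrac{i}{\sqrt2}(r_1+r_2),\quad\rho_3=\tfrac{i}{\sqrt2}(r_1-r_2),\\
\rho_0'=\rho_1'=r_1',\qquad\rho_2'=\rho_3'=r_2' .
\end{gather*}
The momenta sum to zero. They are regular, because $p_i\cdot p_j\propto\langle\rho_i,\rho_j\rangle^2\neq0$ for $i\neq j$. All four gravitons are annihilated by $Q_\eps$, so (\ref{W2}) requires the amplitude to vanish at order $\tau$. But $p_1,p_2,p_3$ span $\mathrm{Sym}^2Y$ and $a_0,\dots,a_3$ span $Y\otimes Y'$. The Gram determinant (\ref{gram}) is therefore nonzero.
\end{proof}

This obstruction first appears with four gravitons. It is consistent with [15], where the test involves only three-point functions.

\section{Minimal Supergravity in Five Dimensions}

The minimal multiplet consists of the metric, a 1-form $A$ with $F=dA$, and two gravitini $\psi^I$. We call the states of $A$ photons. Besides $L_2$, second order equations allow the coupling of Horndeski [21] between the curvature and two factors of $F$, the Chern-Simons term with any coefficient, and nonlinear functions of $F$. We now exclude every modification of the Einsteinean action.

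\begin{theorem}
Consider a $D=5$ supergravity with the fields, the quadratic action and the linearized transformation rules of the minimal theory [2],[3]. Suppose that its bosonic action is invariant under $A\to A+d\chi$ and has second order field equations. Then its bosonic action equals that of the minimal theory.
\end{theorem}

We need one fact about flat space electrodynamics. The first half of its proof is the theorem of Deffayet, G\"umr\"uk\c{c}\"uo\u{g}lu, Mukohyama and Wang [22], which we rederive briefly.

\begin{lemma}
Let $J[A]$ be a translation invariant and gauge invariant local polynomial functional, homogeneous of degree $N\geq2$, with second order field equations. Then
\[
J=\int L(F)\star1+C\wedge A\wedge F^{N-1},
\]
where $L$ is a polynomial of degree $N$ in the undifferentiated $F_{AB}$ and $C$ is a constant form.
\end{lemma}

\begin{proof}
Let $E^A$ be the Euler-Lagrange expression. Differentiate $a_AE^A$ twice with respect to the second derivatives of $A$, in the directions $b\otimes p\otimes p$ and $c\otimes q\otimes q$. Call the result $B(a,b,c;p,q)$. The linearization of $E$ is formally self-adjoint, so $B$ is symmetric in $a,b$ and in $a,c$. It is thus totally symmetric in $a,b,c$. By gauge invariance it vanishes for $b=p$. Then $B(a,a,a;p,q)$ is an $sl(2)$ highest weight vector of weight $2-3<0$, and $B=0$.

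So $E$ is at most linear in second derivatives. Being a gauge invariant polynomial of degree $N-1$, it contains at most $N$ derivatives in all. Also $\star E$ is closed, by gauge invariance.

We now use the invariant Poincar\'e lemma ([23], Theorem 6.2 and eq.~(6.4)). It states that a closed form of less than top degree, polynomial in $F_{AB}$ and its derivatives, is the sum of the exterior derivative of such a form and an exterior polynomial in $F$ with constant form coefficients. Thus $\star E=dH+C'\wedge F^{N-1}$. By the derivative count, $H$ may be taken to depend only on the undifferentiated $F_{AB}$. Substitute this in $J=\frac1N\int A\wedge\star E$ and integrate by parts.
\end{proof}

The two terms have different numbers of derivatives. If $J$ is invariant under an orthogonal group, each term is therefore invariant, and $L$ can be made invariant by averaging over the compact form of the group. For $SO(5)$ and $N\geq3$ this leaves $A\wedge F\wedge F$ and polynomials $L$ of even degree. For $O(3)$ it leaves only the powers of $|F|^2$.

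\begin{proof}[Proof of Theorem 3]
Suppose that the two bosonic actions differ. Let $U$ be the lowest term of the difference, with $n+1\geq3$ legs. It is of second order and is invariant under the linearized gauge transformations. The bosonic amplitudes of the two theories with $n+1$ legs differ exactly by $U$. Hence $U$ obeys (\ref{W2}).

\emph{Two or more gravitons.} The purely gravitational vertex of $U$ is zero by Theorem 1. The vertex with two gravitons and one photon is zero by Lemma 2. Any other vertex with at least two gravitons has at least four legs. We may label them so that legs $1,2$ are gravitons and leg $3$ is a photon. By Lemma 1 and gauge invariance, any vector in $\mathrm{span}(a_1,p_1,a_2,p_2,p_3)$ may be added to $a_3$. Generically this span is $\C^5$. The vertex is linear in $a_3$, so it vanishes identically.

\emph{The remaining vertices vanish on shell.} Fix regular momenta. Take the parameter doublet $(\eps^1,\eps^2)=(\eps,0)$, with $\eps$ generic so that $\hat p_i\eps\neq0$ for all $i$. At momentum $p=p_i$ the operator $Q_\eps$ maps the bosonic states into the four states of $\psi^1$. The five graviton states are the traceless symmetric tensors $h$ on a three-dimensional transverse space, and $Q_\eps h$ is proportional to $h_{AB}\Gamma^B\hat p\eps$.

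The transverse vectors $x$ with $\hat x\hat p\eps=0$ form a totally null subspace, which has dimension at most one. So the kernel of $Q_\eps$ on gravitons has dimension at most one. Counting dimensions, we obtain two facts:

a) The kernel is spanned by one state $a\otimes a$. By rotational covariance, $a$ runs over a dense set of null transverse directions as $\eps$ varies.

b) $Q_\eps$ maps the gravitons onto the states of $\psi^1$. Hence any photon state can be completed, by adding a graviton, to a state annihilated by $Q_\eps$.

Apply (\ref{W2}) with the graviton of a) on leg $1$ and completed photons on the other legs. Vertices with two or more gravitons are zero, so only the vertex with $a\otimes a$ on leg $1$ and photons elsewhere contributes. The states $a\otimes a$ span the gravitons. Thus the one-graviton vertex vanishes on shell. Applying (\ref{W2}) with completed photons on every leg then shows that the pure photon vertex vanishes on shell too. It remains to prove that both vanish identically.

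\emph{One graviton.} Let leg $1$ be the graviton, and suppose that the plane $\Pi=\mathrm{span}(a_1,p_1)$ is nondegenerate. Apply Lemma 1, eliminating $p_0$ or $p_2$ as needed. It shows that $U/G(a_1,p_1)$ depends only on $\Pi$ and on the projections of the photon momenta and polarizations to $\Pi^\perp$. The projected momenta sum to zero.

The quotient is therefore a symmetric, gauge invariant, second order vertex for $n$ photons in three dimensions. It is $O(3)$ invariant, because a reflection of $\Pi^\perp$ can be accompanied by one of $\Pi$. By Lemma 3 it vanishes unless $n=2m$, in which case it is the vertex of $c|F_\perp|^{2m}$. The constant $c$ is independent of $\Pi$ by Lorentz invariance. Since $|F_\perp|^2=|a_1\wedge p_1\wedge F|^2/G(a_1,p_1)$, we get the polynomial identity
\begin{equation}\label{horn}
G(a_1,p_1)^{m-1}\,U=c\ \mathrm{Pol}\,|a_1\wedge p_1\wedge F|^{2m}.
\end{equation}
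Here Pol is the associated multilinear form, evaluated on the photon field strengths $F_j=a_j\wedge p_j$.

Take null vectors $u,v$ with $u\cdot v=1$, and orthonormal vectors $x,y$ orthogonal to both. Set $a_1=x$ and $p_1=u$, and give every photon the polarization $y$. Set $p_j=(-1)^jv$ for $2\leq j\leq n$, so that $p_0=-u-v$. Then $G(a_1,p_1)=0$, while each $a_1\wedge p_1\wedge F_j$ equals $\pm x\wedge u\wedge y\wedge v$, of square $-1$. So (\ref{horn}) forces $c=0$ if $m>1$.

For $m=1$, (\ref{horn}) is Horndeski's vertex. Evaluate it on the on-shell waves (\ref{kin}) with $k=2$, leg $2$ now being a photon, and take $a_0=u_1-u_2$. We have $a_1\wedge p_1\wedge F_0=-a_1\wedge p_1\wedge F_2$, and this 4-vector has square $1$. On-shell vanishing gives $c=0$ here as well.

\emph{No gravitons.} For three legs, Lemma 3 leaves a multiple of the Chern-Simons vertex $\star(a_0\wedge a_1\wedge p_1\wedge a_2\wedge p_2)$. This vertex is nonzero on the waves (\ref{kin}) with $k=2$ and $a_0=\nu$. So the multiple is zero.

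For four or more legs the vertex is $\mathrm{Pol}\,L(F_0,\dots,F_n)$. The totally null planes in $\C^5$ form an irreducible variety. Consider the tuples $(\Pi_0,\dots,\Pi_n)$ of such planes that span $\C^5$. Over this open set, the solutions of $\sum p_i=0$ with $p_i\in\Pi_i$ form a vector bundle, whose total space is again irreducible.

The points with regular momenta form a Zariski open subset of the total space, and it is not empty. To see this, start from generic real scattering momenta. Choose null $a_1,a_2$ orthogonal to $p_1,p_2$ with $a_1\cdot a_2=1$, so that $\Pi_1+\Pi_2$ is a nondegenerate hyperplane. The null vectors orthogonal to $p_3$ span the degenerate hyperplane $p_3^\perp$. Hence $a_3$ can be chosen outside $\Pi_1+\Pi_2$.

The regular points are therefore dense. On-shell vanishing now implies that $\mathrm{Pol}\,L=0$ on the bivectors of arbitrary null planes. These bivectors span the irreducible module $\Lambda^2\C^5$, so $L=0$.

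Thus $U=0$, contrary to its definition.
\end{proof}

\section{Conclusion}

We have examined whether the Euler-Poincar\'e forms keep their distinguishing property, second order field equations, in supergravity. They do not. Gravitational waves that share a constant spinor produce, through $L_k$, a source for the metric. Supersymmetry requires an accompanying source for a form field, and no second order vertex supplies one. This explains why the known invariants contain Lorentz Chern-Simons terms. It also shows that no torsion constraint of the type (\ref{con}), and no fermionic coupling of the kind proposed in [6], can replace them. The cubic form fails as a leading correction with any matter couplings. For the minimal multiplet in $D=5$, second order equations leave only the Einsteinean bosonic action.

The proofs require a Minkowski vacuum on which the graviton propagates. They do not apply to the Chern-Simons supergravities [24], whose quadratic action degenerates on the maximally symmetric vacuum. Anti-de Sitter vacua, massive multiplets and self-dual forms without a standard action have not been treated here.

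\section*{References}
\begin{description}
\item[{[1]}] D. Lovelock, J. Math. Phys. {\bf 12} (1971) 498
\item[{[2]}] E. Cremmer, in {\bf Superspace and Supergravity}, eds. S. W. Hawking, M. Ro\v{c}ek (Cambridge U.P., 1981) p.~267
\item[{[3]}] A. H. Chamseddine, H. Nicolai, Phys. Lett. {\bf B96} (1980) 89
\item[{[4]}] M. Ro\v{c}ek, P. van Nieuwenhuizen, S. C. Zhang, Phys. Rev. {\bf D33} (1986) 370
\item[{[5]}] S. Ferrara, P. Fr\'e, M. Porrati, Ann. Phys. {\bf 175} (1987) 112
\item[{[6]}] E. Atasoy, T. Dereli, M. \"Onder, {\it Constrained Euler-Poincar\'e Supergravity in Five Dimensions}, arXiv preprint (October 1997)
\item[{[7]}] K. Hanaki, K. Ohashi, Y. Tachikawa, arXiv:hep-th/0611329
\item[{[8]}] M. Ozkan, Y. Pang, arXiv:1301.6622
\item[{[9]}] G. Gold, J. Hutomo, S. Khandelwal, M. Ozkan, Y. Pang, G. Tartaglino-Mazzucchelli, arXiv:2309.07637
\item[{[10]}] E. Aksoy, C. Okyay, M. Ozkan, C. B. Senisik, arXiv:2611.15444
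\item[{[11]}] J. T. Liu, R. J. Saskowski, arXiv:2201.04690
\item[{[12]}] E. Bergshoeff, M. de Roo, Nucl. Phys. {\bf B328} (1989) 439
\item[{[13]}] M. de Roo, H. Suelmann, A. Wiedemann, Nucl. Phys. {\bf B405} (1993) 326
\item[{[14]}] A. A. Tseytlin, arXiv:hep-th/0005072
\item[{[15]}] M. Kulaxizi, A. Parnachev, arXiv:0912.4244
\item[{[16]}] M. T. Grisaru, H. N. Pendleton, P. van Nieuwenhuizen, Phys. Rev. {\bf D15} (1977) 996
\item[{[17]}] M. T. Grisaru, Phys. Lett. {\bf B66} (1977) 75
\item[{[18]}] H. L\"u, C. N. Pope, K. S. Stelle, P. K. Townsend, arXiv:hep-th/0312002
\item[{[19]}] S. D. Chowdhury, A. Gadde, T. Gopalka, I. Halder, L. Janagal, S. Minwalla, arXiv:1910.14392
\item[{[20]}] A. A. Rosly, K. G. Selivanov, Phys. Lett. {\bf B399} (1997) 135
\item[{[21]}] G. W. Horndeski, J. Math. Phys. {\bf 17} (1976) 1980
\item[{[22]}] C. Deffayet, A. E. G\"umr\"uk\c{c}\"uo\u{g}lu, S. Mukohyama, Y. Wang, arXiv:1312.6690
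\item[{[23]}] M. Henneaux, B. Knaepen, C. Schomblond, arXiv:hep-th/9606181
\item[{[24]}] A. H. Chamseddine, Nucl. Phys. {\bf B346} (1990) 213
\end{description}

\end{document}
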